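\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{defi}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp and Coarse Thresholds for Clausal Constraints:\\
a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Istrate (2000) stated a classification of the finite sets of clause types for
which random satisfiability has a sharp threshold. The argument outlined there
combines a Markov chain analysis of unit resolution, the theorems of Friedgut
and Bourgain, and a study of resolution on random formulas.

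We give a short, self-contained proof. One first moment bound replaces the
analysis of algorithms, and no sharp threshold theorem is assumed. One subcase
of the published statement turns out to be false: the problems that it declares
sharp are all coarse. We prove this, and we prove every other assertion of the
theorem as stated.
\end{abstract}

\section{Introduction}

Why do some kinds of random formulas lose their solutions abruptly, and others
gradually? Cheeseman, Kanefsky and Taylor \cite{CKT} suggested that the
difference has to do with computational complexity. A natural place to test
this idea is Schaefer's family of generalized satisfiability problems
\cite{Sch}, each of which is either in P or NP-complete.

\begin{defi}
Let $S$ be a finite set of Boolean relations. An instance of $SAT(S)$ is a
conjunction of relations from $S$, each applied to some of the variables
$x_1,\dots,x_n$. The question is whether some assignment makes it true.
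\end{defi}

Istrate \cite{Is00} considered the case where each relation is a single clause,
with different lengths allowed, and stated a complete classification of the
thresholds. His proof is presented as a sketch with three parts. Horn problems
are treated by comparing unit resolution with a queuing chain. The sharp cases
are treated by adapting Friedgut's proof for $k$-SAT \cite{Fr}, using Bourgain's
theorem, a geometric covering lemma, and Friedgut's result that coarse
thresholds occur at rational powers of $n$. The remaining coarse cases are
treated by following the growth of resolution derivations. We know of no
published version with full details.

Later classifications \cite{CD,Is05} allow arbitrary relations, but of one
common arity, and they rest on the Friedgut--Bourgain theorem. For random
$k$-SAT, Carenini \cite{Car} and OpenAI \cite{OAI} have recently proved sharpness,
and much more, without that theorem. The argument, in Gamarnik's exposition
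\cite{Gam}, works with one clause length $k\ge3$, uniformly random signs, and a
linear number of clauses. None of these features is available for general $S$.

The proof given here analyzes no algorithm. On the coarse side, we count the
solutions that cannot be moved one step closer to $0^n$ or $1^n$. This settles
all coarse cases at once, Horn or not, apart from one degenerate family where
the limiting probability can be written down. On the sharp side, the covering
lemma is replaced by one use of the Cauchy--Schwarz inequality. The theorems of
Friedgut and Bourgain are replaced by a variance inequality, which is proved from
scratch in the Appendix. Beyond elementary probability we use only Hall's
marriage theorem.

The count also exposes an error. The theorem in \cite{Is00} lists three
conditions under which the threshold is said to be sharp, and the third in fact
forces a \emph{coarse} threshold (Observation~\ref{obs}). So the printed
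statement cannot be proved. Theorem~\ref{main} reverses its verdict in that
subcase and agrees with it everywhere else.

Several ideas come from earlier work. Counting locally extremal solutions is due
to Dubois and Boufkhad \cite{DB} and to Kirousis, Kranakis, Krizanc and Stamatiou
\cite{KKKS}. Proving sharpness by showing that no small formula has a noticeable
effect is the plan of \cite{Fr}. Using only the all-positive and all-negative
clauses for this purpose is from \cite{Is00}, and our Step~3 is a shortened form
of the frozen variable arguments in \cite{AF,Is05}. The use of Hall's theorem is
that of Tarsi's lemma \cite{AL}. Lemma~\ref{fourth} is a form of the global
hypercontractive inequality of Keevash, Lifshitz, Long and Minzer \cite{KLLM};
we prove it by a vector-valued version of the usual induction for Bonami's lemma
\cite[Chapter 9]{OD}. Proposition~\ref{var} is a variant of Bourgain's theorem,
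and its derivation from Lemma~\ref{fourth} follows the method of \cite{KLLM} and
of Filmus and Minzer \cite{FM}.

\section{Preliminaries}

\begin{defi}
For $(a,b)\ne(0,0)$, the \emph{clausal constraint} $C_{a,b}$ is the disjunction
of $a$ negative and $b$ positive literals on distinct variables.
\end{defi}

Fix a finite set $S$ of clausal constraints, and let $k$ be their maximum
length. With the convention $\max\emptyset=0$, put
\begin{align*}
a_0&=\max\{a: C_{a,0}\in S\}, & a_{\ge1}&=\max\{a: C_{a,b}\in S,\ b\ge1\},\\
b_0&=\max\{b: C_{0,b}\in S\}, & b_{\ge1}&=\max\{b: C_{a,b}\in S,\ a\ge1\}.
\end{align*}

We use the constant probability model of \cite{Is00}. Let $\C$ be the set of all
clauses on $x_1,\dots,x_n$ whose type is in $S$, a clause being a set of
literals. The random formula $\Phi$ contains each member of $\C$ independently
with probability $p$. Write
\[
s(p)=\Pr[\Phi\text{ is satisfiable}],\qquad \sigma^2=p(1-p).
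\]
Throughout, $n$ is large and implied constants may depend on $S$. If
$a_0,b_0\ge1$, then $\C$ itself is unsatisfiable, so $s$ decreases strictly from
$1$ to $0$. In that case define $p_\epsilon$ by $s(p_\epsilon)=\epsilon$.

\begin{defi}
The threshold of $SAT(S)$ is \emph{sharp} if
$(p_\epsilon-p_{1-\epsilon})/p_{1/2}\to0$ for every $\epsilon\in(0,1/2)$. It is
\emph{coarse} if this ratio is bounded away from $0$ for some such $\epsilon$. We
call $\theta(n)$ a \emph{threshold function} if $s(p)\to1$ whenever
$p/\theta\to0$, and $s(p)\to0$ whenever $p/\theta\to\infty$.
\end{defi}

To prove that a threshold is coarse it suffices to find $q=q(n)$ with
\begin{equation}\label{crit}
s(q)\le 1/2\ \text{ for large $n$},\qquad \liminf_{n\to\infty} s(2q)>0 .
\end{equation}
Indeed, for small $\epsilon$ we then have $p_\epsilon\ge2q\ge2p_{1/2}$, while
$p_{1-\epsilon}\le p_{1/2}$.

Exchanging the truth values $0$ and $1$ turns $C_{a,b}$ into $C_{b,a}$ and leaves
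$s(p)$ unchanged. We refer to this symmetry as \emph{duality}.

\section{Main result}

The constraint $C_{a,b}$ is \emph{0-valid} if $a\ge1$, \emph{1-valid} if $b\ge1$,
\emph{Horn} if $b\le1$, and \emph{negated Horn} if $a\le1$. The set $S$ has one
of these properties if all its members do. The classification depends on the
condition
\begin{equation}\tag{$*$}\label{star}
a_{\ge1}<a_0\le b_0\qquad\text{or}\qquad b_{\ge1}<b_0\le a_0 .
\end{equation}

\begin{theo}\label{main}
For every finite set $S$ of clausal constraints the following hold.
\begin{description}
\item[a.] If $S$ is 0-valid or 1-valid, that is, $\min\{a_0,b_0\}=0$, then every
instance of $SAT(S)$ is satisfiable.
\item[b.] Suppose that a.\ does not apply, and that either every member of $S$ is
Horn or 0-valid, or every member is negated Horn or 1-valid; that is,
$\min\{a_0,b_0\}=1$. Then the threshold is coarse.
\item[c.] In the remaining case $a_0,b_0\ge2$, the threshold is sharp if
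\eqref{star} holds, and coarse if it fails.
\end{description}
\end{theo}

The proof also gives the interpretation proposed in \cite{Is00}: outside the
Horn cases, a coarse threshold is one that is governed by the two constant
assignments.

\begin{cor}\label{cor}
Suppose that $S$ is not 0-valid, 1-valid, Horn or negated Horn. Then the
threshold is coarse if and only if $SAT(S)$ has threshold function
$n^{-\min\{a_0,b_0\}}$, the same as the property ``$0^n$ or $1^n$ satisfies
$\Phi$''.
\end{cor}

\begin{obs}\label{obs}
In \cite{Is00}, part c.\ also asserts a sharp threshold when
$a_0=b_0=\min\{a_{\ge1},b_{\ge1}\}$. Every such $S$ violates \eqref{star}, so its
threshold is coarse by Lemma~\ref{coarse} below.
\end{obs}

For example, take $S=\{C_{2,0},C_{0,2},C_{2,2}\}$ and $p=c/n^2$. For every
constant $c$, the assignment $0^n$ is a solution with probability tending to
$e^{-c/2}$. Yet $s(p)\le1/2$ once $c$ is a large enough constant, so
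\eqref{crit} holds. The step that fails in \cite{Is00} is the claim, in Case~2 of
part c., that the expected number of all-positive clauses is unbounded in the
critical region.

\section{Proof}

An assignment with $t$ ones is at distance $d(t)=\min\{t,n-t\}$ from the nearer
constant assignment. The number of clauses of $\C$ that it falsifies is
\[
m_t=\sum_{C_{a,b}\in S}\binom ta\binom{n-t}b .
\]
The plain first moment bound is $s(p)\le\sum_t\binom nt e^{-pm_t}$. The next
lemma trades the binomial coefficient for a factor that is bounded whenever
$d(t)$ is.

\begin{lemma}\label{first}
If $n\ge4k$, then $\displaystyle s(p)\le\sum_{t=0}^n(8k)^{d(t)}e^{-pm_t/2}$.
\end{lemma}

\begin{proof}
Call a solution \emph{minimal} if changing any single $1$ to $0$ destroys it,
and define \emph{maximal} dually. A satisfiable formula has a minimal solution
with at most $n/2$ ones or a maximal solution with more than $n/2$ ones. By
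duality it suffices to bound the expected number of minimal solutions with
$t\le n/2$ ones by the $t$-th term of the sum. For $t=0$ this is clear.

Fix an assignment with $1\le t\le n/2$ ones. If it is a minimal solution, then
$\Phi$ contains none of the $m_t$ clauses that it falsifies. Also, for each true
variable $x$, $\Phi$ contains a clause whose only true literal is $x$. For a
given $x$ the number of such clauses in $\C$ is
\[
\sum_{C_{a,b}\in S,\ b\ge1}\binom{t-1}a\binom{n-t}{b-1}\le\frac{4k}n\,m_t ,
\]
since $\binom{n-t}{b-1}=\frac b{n-t-b+1}\binom{n-t}b$ and $n-t-b+1\ge n/4$. These
$t+1$ requirements concern disjoint sets of clauses, so they are independent. The
expected number is therefore at most
\[
\frac{n^t}{t!}\Big(\frac{4kpm_t}n\Big)^te^{-pm_t}
=(8k)^t\,\frac{(pm_t/2)^t}{t!}\,e^{-pm_t}\le(8k)^te^{-pm_t/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{coarse}
If $a_0,b_0\ge1$ and \eqref{star} fails, then the threshold is coarse and
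$n^{-\min\{a_0,b_0\}}$ is a threshold function.
\end{lemma}

\begin{proof}
By duality assume $b_0\le a_0$. Since \eqref{star} fails, $b_{\ge1}\ge b_0$, and
either $a_0>b_0$ or $a_{\ge1}\ge a_0=b_0$. We claim that, for some constant
$\gamma>0$,
\[
m_t\ge\gamma\,n^{b_0}\,(1+d(t))\qquad(0\le t\le n).
\]
The set $S$ contains $C_{0,b_0}$ and some $C_{a,b}$ with $a\ge1$ and $b\ge b_0$.
For $t\le n/2$ these two types give $m_t\ge\Omega(n^{b_0})\big(1+\binom ta\big)$,
and $1+\binom ta\ge(1+t)/k$. For $t>n/2$ the dual argument applies if
$a_{\ge1}\ge a_0=b_0$. Otherwise $a_0>b_0$, and
$m_t\ge\binom t{a_0}=\Omega(n^{b_0+1})$. This proves the claim.

Put $p=c/n^{b_0}$. The assignment $0^n$ gives a lower bound, and
Lemma~\ref{first} an upper bound:
\[
(1-p)^{m_0}\le s(p)\le2\sum_{j\ge0}(8k)^je^{-\gamma c(1+j)/2}.
\]
The right side does not depend on $n$ and tends to $0$ as $c\to\infty$. Since
$m_0=O(n^{b_0})$, the left side is bounded away from $0$ for fixed $c$, and tends
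to $1$ if $c\to0$. So $n^{-b_0}$ is a threshold function, and \eqref{crit} holds
with $q=c/n^{b_0}$ for a large constant $c$.
\end{proof}

We now take the three parts of Theorem~\ref{main} in turn.

\paragraph{a.} One of $0^n$ and $1^n$ satisfies every clause of $\C$.

\paragraph{b.} By Lemma~\ref{coarse} we may assume \eqref{star}, and by duality
that $b_{\ge1}<b_0\le a_0$. Then $b_0=1$ and $b_{\ge1}=0$, so $S$ consists of
$C_{0,1}$ and all-negative clauses. Let $X$ be the set of variables in the
positive unit clauses of $\Phi$. The formula is satisfiable exactly when none of
its negative clauses has all its variables in $X$. Hence
\[
s(p)=\E\,(1-p)^{\nu},\qquad\text{where }\ \nu=\sum_{C_{a,0}\in S}\binom{|X|}a .
\]
Take $p=c\,n^{-a_0/(a_0+1)}$ with $c$ constant. Then $|X|$ is binomial with mean
$np\to\infty$, so $p\nu\to c^{a_0+1}/a_0!$ in probability. Thus
$s(p)\to\exp(-c^{a_0+1}/a_0!)$, and \eqref{crit} holds for large $c$.

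\paragraph{c.} For sharpness we use the following inequality, proved in the
Appendix. It says that if no small set has a noticeable effect, apart from sets
that are unlikely to occur, then a large variance forces a large derivative.

\begin{prop}\label{var}
Let $\C$ be any finite set, let $\Phi$ contain each element independently with
probability $p\in(0,1)$, and let $f:2^{\C}\to\{0,1\}$ be decreasing. Let $r\ge1$
be an integer, and let $\B$ be a family of nonempty subsets of $\C$ of size at
most $r$. Call $T\subseteq\C$ \emph{good} if $|T|\le r$ and $T$ contains no
member of $\B$. Suppose that
$\Pr[f(\Phi\setminus T)\ne f(\Phi\cup T)]\le\beta$ for every good $T$. Then
\[
\Var f(\Phi)\le\frac{2p}r\,\Big|\frac d{dp}\E f(\Phi)\Big|
+K_r\Big(\beta+\sum_{B\in\B}p^{|B|}\Big),
\]
where $K_r$ depends only on $r$.
\end{prop}

\medskip\noindent\textbf{Case 1: \eqref{star} fails.}
The threshold is coarse by Lemma~\ref{coarse}.

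\medskip\noindent\textbf{Case 2: \eqref{star} holds.}
By duality assume $b_{\ge1}<b_0\le a_0$, and recall that $b_0\ge2$. Fix
$\epsilon\in(0,1/2)$. The mean value theorem, applied to $u\mapsto s(e^u)$, gives
$p=p(n)\in[p_{1-\epsilon},p_\epsilon]$ with
\begin{equation}\label{mvt}
p\,|s'(p)|\cdot\ln(p_\epsilon/p_{1-\epsilon})=1-2\epsilon .
\end{equation}
We show that $p|s'(p)|\to\infty$. Fix an integer $r\ge1$; implied constants may
now depend on $r$ and $\epsilon$.

\medskip\noindent\emph{Step 1: $p=O(1/n)$ and $pn^{b_0}\to\infty$.}
Every assignment has at least $n/2$ zeros or at least $n/2$ ones, and
$a_0,b_0\ge2$, so $m_t=\Omega(n^2)$ for all $t$. Hence
$s(c/n)\le2^ne^{-\Omega(cn)}\to0$ for a large constant $c$, and $p=O(1/n)$.

For the second claim it suffices to show that $s(c/n^{b_0})\to1$ for every
constant $c$. At this density the expected number of all-positive clauses is
$O(1)$. Let $X$ consist of the first variable of each of them, so that
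$|X|\le\ln n$ with probability $1-o(1)$. Set the variables of $X$ to $1$ and the
rest to $0$. This satisfies the all-positive clauses. Every other clause has at
most $b_0-1$ positive literals, so the assignment falsifies only
$O(|X|^kn^{b_0-1})$ of them. Their presence in $\Phi$ is independent of $X$. So,
given $|X|\le\ln n$, one of them is present with probability $O((\ln n)^k/n)$.

\medskip\noindent\emph{Step 2: small formulas.}
Let $\B$ consist of the subsets of $\C$ that have at most $r$ clauses and involve
fewer variables than clauses. There are $O(n^{j-1})$ members with $j$ clauses, so
Step~1 gives
\begin{equation}\label{rare}
\sum_{B\in\B}p^{|B|}=\sum_{j\le r}O(n^{j-1}p^j)=O(1/n).
\end{equation}
If $T$ is good, then any $j$ of its clauses involve at least $j$ variables. By
Hall's theorem we can pick one literal from each clause of $T$, all on distinct
variables. The conjunction of these literals implies $T$.

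\medskip\noindent\emph{Step 3: fixing a few variables has no effect.}
Let $L$ be a conjunction of $j<r$ literals on distinct variables, let $V$ be the
set of the other $n-j$ variables, and let $\ell$ be a literal on a variable of
$V$. We claim that, uniformly in $L$ and $\ell$,
\begin{equation}\label{one}
\Pr[\Phi\wedge L\text{ is satisfiable but }\Phi\wedge L\wedge\ell\text{ is not}]
=o(1).
\end{equation}
Suppose that $\ell$ is positive. Let $h(\Phi)$ be the indicator that
$\Phi\wedge L$ is satisfiable. Let $Z$ be the set of variables in $V$ that are
$0$ in every solution of $\Phi\wedge L$, with $Z=\emptyset$ if there is no
solution. By symmetry the probability in \eqref{one} equals $\E|Z|/|V|$.

Let $C$ range over the $M=\binom{|V|}{b_0}$ clauses of type $C_{0,b_0}$ on $V$,
and let $N$ be the number of these that lie in $\Phi$. If all variables of $C$
are in $Z$, then $h(\Phi\setminus\{C\})=1$ and $h(\Phi\cup\{C\})=0$. Since $h$ is
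decreasing, the Cauchy--Schwarz inequality gives
\[
\sigma^2\,\E\binom{|Z|}{b_0}
\le\sigma^2\sum_C\E\big[h(\Phi\setminus\{C\})-h(\Phi\cup\{C\})\big]
=-\Cov(h,N)\le\sigma\sqrt M .
\]
By Step~1, $\sigma^2M\to\infty$, so $\E\binom{|Z|}{b_0}=o(M)$. By Markov's
inequality $|Z|/|V|\to0$ in probability, and \eqref{one} follows. For negative
$\ell$ use the clauses of type $C_{a_0,0}$ in the same way, noting that
$pn^{a_0}\ge pn^{b_0}\to\infty$.

\medskip\noindent\emph{Step 4: conclusion.}
Let $f$ be the indicator of satisfiability, and let $T$ be good. Suppose that
$f(\Phi\setminus T)\ne f(\Phi\cup T)$. Then either $\Phi$ meets $T$, or $\Phi$ is
satisfiable and becomes unsatisfiable when the literals from Step~2 are added one
at a time. The first event has probability at most $rp$. The second has
probability $o(1)$, by at most $r$ applications of \eqref{one}. So
Proposition~\ref{var} applies with $\beta=o(1)$, and with \eqref{rare} it gives
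\[
\epsilon(1-\epsilon)\le s(p)(1-s(p))\le\frac2r\,p|s'(p)|+o(1).
\]
Since $r$ was arbitrary, $p|s'(p)|\to\infty$. By \eqref{mvt},
$p_\epsilon/p_{1-\epsilon}\to1$, and the threshold is sharp. This proves
Theorem~\ref{main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
The sets treated directly in part b.\ are Horn or negated Horn. So either
Lemma~\ref{coarse} applies, or we are in Case~2 of part c. In the latter case the
threshold is sharp, and Step~1 shows that $n^{-\min\{a_0,b_0\}}$ is not a
threshold function.
\end{proof}

\section{Conclusions}

The classification comes down to one question: does the formula become
unsatisfiable while the expected number of clauses ruling out $0^n$, or $1^n$, is
still bounded? If it does, that assignment survives with positive probability and
the threshold is coarse. If it does not, fixing a few variables has no effect and
the threshold is sharp. The only exceptions are the sets treated directly in
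part b., where a bounded number of clauses can be contradictory.

We have not rederived the queuing formulas that \cite{Is00} gives for the
limiting probability in the Horn cases, since the theorem does not need them. Nor
does the proof locate the sharp thresholds beyond the bounds of Step~1. It would
be interesting to know whether every sharp clausal problem has a transition
window of polynomially small relative width, as is now known for $k$-SAT
\cite{Car,OAI}.

\begin{thebibliography}{99}
\bibitem{CKT} P.~Cheeseman, B.~Kanefsky and W.~Taylor. Where the really hard
problems are. \emph{Proc.\ IJCAI}, 331--337, 1991.
\bibitem{Sch} T.~J.~Schaefer. The complexity of satisfiability problems.
\emph{Proc.\ 10th STOC}, 216--226, 1978.
\bibitem{Is00} G.~Istrate. Computational complexity and phase transitions.
\emph{Proc.\ 15th IEEE Conference on Computational Complexity}, 2000.
arXiv:cs/0005032.
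\bibitem{Fr} E.~Friedgut, with an appendix by J.~Bourgain. Sharp thresholds of
graph properties, and the $k$-SAT problem. \emph{J.\ Amer.\ Math.\ Soc.}
12:1017--1054, 1999.
\bibitem{CD} N.~Creignou and H.~Daud\'e. Combinatorial sharpness criterion and
phase transition classification for random CSPs. \emph{Information and
Computation} 190:220--238, 2004.
\bibitem{Is05} G.~Istrate. Coarse and sharp thresholds of Boolean constraint
satisfaction problems. arXiv:cs/0503083, 2005.
\bibitem{Car} G.~Carenini. A polynomial scaling window for random $k$-SAT and a
proof of the satisfiability conjecture. ECCC TR26-229, 2026.
\bibitem{OAI} OpenAI. A limiting satisfiability threshold for every fixed clause
size. Preprint, 2026.
\bibitem{Gam} D.~Gamarnik. The satisfiability conjecture for random $k$-SAT
formulas. Human-friendly exposition of the recent OpenAI resolution.
arXiv:2611.10139, 2026.
\bibitem{DB} O.~Dubois and Y.~Boufkhad. A general upper bound for the
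satisfiability threshold of random $r$-SAT formulae. \emph{J.\ Algorithms}
24:395--420, 1997.
\bibitem{KKKS} L.~Kirousis, E.~Kranakis, D.~Krizanc and Y.~Stamatiou.
Approximating the unsatisfiability threshold of random formulas. \emph{Random
Structures and Algorithms} 12:253--269, 1998.
\bibitem{AF} D.~Achlioptas and E.~Friedgut. A sharp threshold for
$k$-colorability. \emph{Random Structures and Algorithms} 14:63--70, 1999.
\bibitem{AL} R.~Aharoni and N.~Linial. Minimal non-two-colorable hypergraphs and
minimal unsatisfiable formulas. \emph{J.\ Combin.\ Theory Ser.\ A} 43:196--204,
1986.
\bibitem{KLLM} P.~Keevash, N.~Lifshitz, E.~Long and D.~Minzer. Hypercontractivity
for global functions and sharp thresholds. \emph{J.\ Amer.\ Math.\ Soc.} 37,
2024. arXiv:1906.05568.
\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge
University Press, 2014.
\bibitem{FM} Y.~Filmus and D.~Minzer. On the proof of Friedgut's DNF conjecture.
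arXiv:2611.40054, 2026.
\end{thebibliography}

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{lemma}{0}

For $C\in\C$ put $\chi_C=(\mathbf 1[C\in\Phi]-p)/\sigma$, and for $F\subseteq\C$
put $\chi_F=\prod_{C\in F}\chi_C$. The $\chi_F$ form an orthonormal basis, so
every function of $\Phi$ has an expansion $g=\sum_F\hat g(F)\chi_F$. Adding $C$
to $\Phi$ raises $\chi_C$ by $1/\sigma$, and therefore
\begin{equation}\label{der}
\partial_Tg:=\sum_{F\supseteq T}\hat g(F)\chi_{F\setminus T}
=\sigma^{|T|}\sum_{R\subseteq T}(-1)^{|T\setminus R|}\,
g\big((\Phi\setminus T)\cup R\big).
\end{equation}
We write $\partial_C$ for $\partial_{\{C\}}$.

\begin{lemma}\label{fourth}
Every function $g$ of $\Phi$ with values in a Euclidean space satisfies
\[
\E|g|^4\le\sum_{T\subseteq\C}\Big(\frac3{\sigma^2}\Big)^{|T|}
\Big(\sum_{F\supseteq T}4^{|F\setminus T|}\,|\hat g(F)|^2\Big)^2 .
\]
\end{lemma}

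\begin{proof}
We use induction on $|\C|$, the empty case being an equality. Pick $C\in\C$ and
write $g=u+\chi_Cv$, where $u$ and $v$ do not depend on $C$. We have
$\E\chi_C=0$, $\E\chi_C^2=1$ and $|\chi_C|\le1/\sigma$. So averaging
$|g|^4=(|u|^2+2\chi_C\langle u,v\rangle+\chi_C^2|v|^2)^2$ over $\chi_C$ gives at
most
\[
|u|^4+6|u|^2|v|^2+\frac4\sigma|u||v|^3+\frac1{\sigma^2}|v|^4
\le\big(|u|^2+4|v|^2\big)^2+\frac3{\sigma^2}|v|^4 ,
\]
where we used $4|u||v|^3/\sigma\le2|u|^2|v|^2+2|v|^4/\sigma^2$. Thus
$\E|g|^4\le\E|w|^4+3\sigma^{-2}\,\E|v|^4$, where $w$ is the vector $(u,2v)$. For
$F\not\ni C$ we have $\hat v(F)=\hat g(F\cup\{C\})$ and
$|\hat w(F)|^2=|\hat g(F)|^2+4|\hat g(F\cup\{C\})|^2$. The induction hypothesis
for $w$ now gives the terms with $C\notin T$, and for $v$ it gives those with
$C\in T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{var}]
Put $W(T)=\E(\partial_Tf)^2=\sum_{F\supseteq T}\hat f(F)^2$, and let
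$1\le|T|\le r$. For $g=f$, the alternating sum in \eqref{der} has absolute value
at most $2^r$. By monotonicity it vanishes unless
$f(\Phi\setminus T)\ne f(\Phi\cup T)$. Hence
\begin{equation}\label{W}
W(T)\le4^rp^{|T|},\qquad\text{and}\qquad
W(T)\le4^r\beta\,\sigma^{2|T|}\ \text{ if $T$ is good}.
\end{equation}
Also $\partial_Cf\in\{0,-\sigma\}$, and
$\frac d{dp}\E f=\sum_C\E[\partial_Cf]/\sigma$ by the chain rule (Russo's
formula). So
\[
I:=\sum_F|F|\,\hat f(F)^2=\sum_C\E(\partial_Cf)^2
=\sigma^2\Big|\frac d{dp}\E f\Big|\le p\,\Big|\frac d{dp}\E f\Big| .
\]

We split $\Var f=\sum_{F\ne\emptyset}\hat f(F)^2$ into three parts. The sets with
$|F|>r$ contribute at most $I/r$. The sets containing a member of $\B$ contribute
at most $\sum_{B\in\B}W(B)\le4^r\sum_{B\in\B}p^{|B|}$. The remaining sets are
good. With $g=\sum_{F\text{ good}}\hat f(F)\chi_F$, they contribute at most
\[
\sum_F|F|\,\hat g(F)^2=\sum_C\E[\partial_Cf\,\partial_Cg]
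\le\frac Ir+\frac{r^3}{\sigma^2}\sum_C\E(\partial_Cg)^4 .
\]
The last step is pointwise: if $|x|\in\{0,\sigma\}$, then $|xy|\le x^2/r$ when
$|y|\le\sigma/r$, and $|xy|\le r^3y^4/\sigma^2$ otherwise.

Apply Lemma~\ref{fourth} to each $\partial_Cg$, on the ground set
$\C\setminus\{C\}$, and add $C$ to the index sets $T$ and $F$. Each $T$ then
arises from $|T|$ choices of $C$. Only good $T$ contribute, because a subset of a
good set is good. Using $\sum_{F\supseteq T}\hat g(F)^2\le W(T)$ and \eqref{W},
we obtain
\begin{align*}
\frac1{\sigma^2}\sum_C\E(\partial_Cg)^4
&\le r\,3^r16^r\sum_{T\ne\emptyset\text{ good}}\sigma^{-2|T|}
\Big(\sum_{F\supseteq T}\hat g(F)^2\Big)^2\\
&\le r\,192^r\beta\sum_T\sum_{F\supseteq T}\hat g(F)^2\ \le\ r\,384^r\beta ,
\end{align*}
since a good set has at most $2^r$ subsets and $\sum_F\hat g(F)^2\le1$. Adding
the three parts proves the proposition with $K_r=r^4\,384^r$.
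\end{proof}

\end{document}
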